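\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage,citecolor=purple,linkcolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:betti}}
\newtheorem*{corA}{Corollary \ref{cor:first}}
\newtheorem*{thmB}{Theorem \ref{thm:generators}}
\newtheorem*{thmC}{Theorem \ref{thm:universal}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\DR}{\mathrm{DR}}

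\title[The $\kappa$ ring of stable curves]{Generators and first relations for the $\kappa$ ring of stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14C17, 14N35}

\begin{document}
\allowdisplaybreaks
\setcounter{tocdepth}{1}

\begin{abstract}
This paper determines, asymptotically and uniformly in $g$ and $n\geq 1$, how many $\kappa$ classes are needed to generate the $\kappa$ ring of $\Mb_{g,n}$ and in which degree they first satisfy a relation. Both numbers are asymptotic to $\frac{g+1}{g+2}(2g-2+n)$. Every Betti number of the $\kappa$ ring is placed between two explicit partition numbers. The upper bounds come from a universality theorem: the vanishing of a polynomial in $\kappa$ classes on $\Mb_{g,n}$ can be established on the one-pointed spaces $\Mb_{h,1}$ with $h\leq g$. As a consequence, in genus at most six such a polynomial vanishes in the Chow ring as soon as its tautological intersection numbers do.
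\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Overview of Results}
The $\kappa$ ring $\kappa^*(\Mb_{g,n})$ is the subring of the rational Chow ring of $\Mb_{g,n}$ generated by $\kappa_1,\kappa_2,\dots$. We address two basic questions about it: up to which degree are the $\kappa$ classes independent, and how many of them are needed as generators? For smooth unpointed curves the answer to both is about $g/3$, and for curves of compact type it is about $(2g-2+n)/2$. For stable curves of genus $g\geq 2$, not even the leading term was known.

Write $N=2g-2+n$, and let $p_g(d,M)$ be the number of partitions of $d$ with at most $g$ parts larger than $M$. This number is zero for $M<0$. Our first result applies in every degree.

\begin{thmA}
For all $g$, $n$ and $d$,
\[
p_g(d,\,N-d)\ \leq\ \dim\kappa^d(\Mb_{g,n})\ \leq\ p_g(d,\,N-d+2g).
\]
\end{thmA}

The two bounds differ by a shift that is independent of $n$ and $d$. This is enough to locate the first relation.

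\begin{corA}
For $n\geq 1$, the lowest degree of a relation among the $\kappa$ classes on $\Mb_{g,n}$ exceeds $\frac{g+1}{g+2}N$, and it does so by at most $\min\{2g+2,\sqrt{2N}+1\}$.
\end{corA}

Shortly after the first relation, the relations begin to eliminate generators.

\begin{thmB}
For $n\geq 1$, the ring $\kappa^*(\Mb_{g,n})$ is generated by the classes $\kappa_d$ with
\[
d\leq \frac{g+1}{g+2}N+O\big(N^{3/4}\sqrt{\log N}\big),
\]
where the implied constant is absolute.
\end{thmB}

The relations behind these statements are produced by a general principle, which removes the dependence on the number of marked points.

\begin{thmC}
Let $\phi$ be a polynomial in $\kappa$ classes and let $n\geq1$. For each stable graph of type $(g,n)$, distribute $\phi$ over the vertices, forget all but one marking at each vertex of positive genus, and integrate at each vertex of genus zero. If the result is always zero, then $\phi$ vanishes in the Chow ring of $\Mb_{g,n}$.
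\end{thmC}

For $g\leq 6$ and all $n\geq1$, it follows that rational and numerical equivalence agree on the $\kappa$ ring (Corollary \ref{cor:numerical}). We do not obtain a closed formula for the individual Betti numbers when $g\geq 2$.

\subsection*{Context, Earlier Work and Methods}
Faber \cite{Fab} conjectured that $\kappa_1,\dots,\kappa_{\lfloor g/3\rfloor}$ generate the tautological ring of $\mathcal M_g$ and satisfy no relation up to degree $\lfloor g/3\rfloor$. Generation was proved by Morita \cite{Mor} in cohomology and by Ionel \cite{Ion} in Chow, while independence comes from homological stability \cite{Bol}. Pandharipande \cite{Pan} solved the corresponding problem for curves of compact type. For $n\geq1$ the degree $d$ part of the $\kappa$ ring has dimension $p_0(d,N-d)$, and the ring is minimally generated by $\kappa_1,\dots,\kappa_{\lfloor N/2\rfloor}$. He also proved a universality theorem that reduces this ring to genus zero, and observed that nothing similar had been found for stable curves.

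The closest earlier work is that of Eftekhary and Setayesh \cite{ES1,ES2}. They bound $\dim\kappa^d(\Mb_{g,n})$ from below by the number of partitions of $d$ into at most $3g-2+n-d$ parts. They also find its growth in fixed codimension as $n\to\infty$, compute it exactly for $g=1$, and reduce the vanishing of $\kappa$ classes to intersection numbers for $g\leq 2$. In the other direction, Kazarian and Norbury \cite{KN} conjectured two families of relations starting in degree about $N$, which were proved in \cite{CGG,GJ} and in \cite{ABDKS}. Together these results place the first relation between degrees $(3g-2+n)/2$ and $N+1$. Asymptotically, its ratio to $N$ was therefore only known to lie between $1/2$ and $1$ for fixed $g\geq2$, and between $3/4$ and $1$ for fixed $n$. Corollary \ref{cor:first} closes both gaps.

Our geometric input is the master relation, formulated by Blot, Lewa\'nski and Shadrin \cite{BLS} and proved by Blot, Sauvaget and Shadrin \cite{BSS}. In those papers, which build on work of Buryak and Shadrin \cite{BS}, it serves to show that certain numerical correlators are differential polynomials. We apply the same mechanism to cycles. The relation is a sum over strata consisting of a central curve with tails, and we resum it as a change of variables in a cycle-valued potential. Blankers and Cavalieri \cite{BC} use this technique, for rational tails, to compare $\psi$ classes on Hassett spaces, and we borrow their term \emph{pinwheel} for such strata. The jet coordinates in which we write the potential go back to \cite{DW,IZ}.

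The new step explains the number $g+1$. We regard the coefficients of the potential as symmetric polynomials. Each tail of positive genus contributes one pole to their generating functions, and the genera of the tails add up to at most $g$. If $g+1$ variables all sit at poles, then some tail of genus $h$ receives at least $h+1$ of them. The cube of the Vandermonde determinant vanishes to high enough order to cancel every such collision.

\section{Preliminaries on $\Mb_{g,n}$}\label{sec:prelim}

We work over $\mathbb C$, and all Chow rings have rational coefficients. The tautological subring is $R^*(\Mb_{g,n})$. Forgetful morphisms are denoted by $\pi$ and gluing morphisms by $gl$. When $g$, $n$ and a degree $d$ are given, we write
\[
N=2g-2+n>0,\qquad M=N-d .
\]

The \textbf{$\kappa$ classes} are $\kappa_i=\pi_*(\psi_{n+1}^{i+1})$, so that $\kappa_0=N$. A \textbf{$\kappa$ polynomial} is an element of the graded polynomial ring $\Q[\kappa_1,\kappa_2,\dots]$, and a \textbf{relation} is a $\kappa$ polynomial that vanishes in $R^*(\Mb_{g,n})$. We use the standard formulas \cite{AC}
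\begin{equation}\label{eq:kappa}
\kappa_i=\pi^*\kappa_i+\psi_{n+1}^i\quad\text{on }\Mb_{g,n+1},\qquad\qquad gl_\Gamma^*\,\kappa_i=\sum_{v}\kappa_i^{(v)},
\end{equation}
where $v$ runs over the vertices of the stable graph $\Gamma$, and
\begin{equation}\label{eq:faber}
\pi_*\Big(\prod_{i=1}^k\psi_{n+i}^{b_i+1}\Big)=\sum_{\tau\in S_k}\ \prod_{c\text{ cycle of }\tau}\kappa_{\sum_{i\in c}b_i}\qquad(b_i\geq0).
\end{equation}

The following elementary fact also appears, in a slightly different form, in \cite{ES1}.

\begin{lemma}\label{lem:graphs}
Let $(g_i,n_i)$, $1\leq i\leq r$, be stable pairs with $n_i\geq1$, $\sum g_i\leq g$ and $\sum(2g_i-2+n_i)=N$. Then there is a stable graph of type $(g,n)$ whose vertices have these genera and valences.
\end{lemma}

\begin{proof}
We have $\sum n_i=2(r-1)+2(g-\sum g_i)+n$. If $r\geq2$, choose $1\leq m_i\leq n_i$ with $\sum m_i=2(r-1)$, and take a tree with degrees $m_i$. Pair up $2(g-\sum g_i)$ of the unused half-edges. The remaining $n$ half-edges are the legs.
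\end{proof}

We record two results from the literature. They are not needed for Theorems \ref{thm:universal} and \ref{thm:betti}. The first was conjectured in \cite{KN}, and proved in cohomology in \cite{CGG} and in Chow in \cite{GJ}.

\begin{theorem}[\cite{CGG,GJ}]\label{thm:K}
Define $\sigma_k\in\Q$ by
\[
\exp\Big(-\sum_{k\geq1}\sigma_kz^k\Big)=\sum_{k\geq0}(-1)^k(2k+1)!!\,z^k .
\]
For $n\geq1$ and $d>N$, the degree $d$ part of $\exp(\sum_k\sigma_k\kappa_k)$ is a relation on $\Mb_{g,n}$.
\end{theorem}

\begin{theorem}[\cite{CL}]\label{thm:CL}
For $1\leq h\leq6$, the cycle class map $R^*(\Mb_{h,1})\to H^*(\Mb_{h,1},\Q)$ is an isomorphism. In particular, the intersection pairing on $R^*(\Mb_{h,1})$ is perfect.
\end{theorem}

\section{The $\kappa$ Potential}\label{sec:potential}

We collect all $\kappa$ monomials in one cycle-valued generating function. Its coordinates are chosen so that forgetting a marked point acts as a derivation.

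\begin{definition}
Let $\calD=\Q[f^{\pm1},f_1,f_2,\dots]$, put $f_0=f$, and let $\partial$ be the derivation with $\partial f_j=f_{j+1}$. The variable $f_j$ has \textbf{degree} $1$ and \textbf{weight} $j$. The \textbf{order} of a monomial is the sum of its degree and its weight. We write $\calD_{M,d}$ for the part of degree $M$ and weight $d$. Its dimension is the number $p(d)$ of partitions of $d$.
\end{definition}

\begin{definition}\label{def:potential}
Put $T_k=(f^{-1}\partial)^kf^{-1}$ and
\[
T(z)=\sum_{k\geq0}T_kz^k,\qquad L(z)=\log\big(fT(z)\big)=\sum_{k\geq1}L_kz^k .
\]
The \textbf{$\kappa$ potential} is
\[
\Omega_{g,n}=f^N\exp\Big(-\sum_{k\geq1}L_k\,\kappa_k\Big)\ \in\ R^*(\Mb_{g,n})\otimes\calD .
\]
Since $L_k\in\calD_{-k,k}$, the codimension $d$ part $\Omega^d_{g,n}$ has coefficients in $\calD_{M,d}$. The \textbf{coefficient space} $W^d_{g,n}\subseteq\calD_{M,d}$ is the smallest subspace such that $\Omega_{g,n}^d\in R^d(\Mb_{g,n})\otimes W^d_{g,n}$.
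\end{definition}

The definition of $T$ gives
\begin{equation}\label{eq:ode}
fT=1+z\,\partial T .
\end{equation}

\begin{example}\label{ex:low}
The potential begins
\[
\Omega_{g,n}=f^N+f^{N-2}f_1\,\kappa_1+f^{N-3}f_2\,\kappa_2+\tfrac12f^{N-4}f_1^2\,(\kappa_1^2-5\kappa_2)+\cdots .
\]
On $\Mb_{0,5}$ we have $N=3$. The relation $\kappa_1^2=5\kappa_2$ removes the term with a negative power of $f$, and $W^2_{0,5}=\Q f_2$.
\end{example}

\begin{lemma}\label{lem:dual}
Every $\kappa$ polynomial $\phi$ of degree $d$ is obtained by applying a unique linear form $\ell_\phi$ on $\calD_{M,d}$ to the formula for $\Omega^d_{g,n}$. It is a relation if and only if $\ell_\phi$ vanishes on $W^d_{g,n}$. Consequently:
\begin{enumerate}
\item $\dim\kappa^d(\Mb_{g,n})=\dim W^d_{g,n}$;
\item the class $\kappa_d$ is a polynomial in $\kappa_1,\dots,\kappa_{d-1}$ on $\Mb_{g,n}$ if and only if $f^NL_d\notin W^d_{g,n}$.
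\end{enumerate}
\end{lemma}

\begin{proof}
At $f=1$, the element $L_k$ equals $-f_k$ plus a polynomial in $f_1,\dots,f_{k-1}$. Hence the products $f^N\prod_iL_{\mu_i}$, for $\mu\vdash d$, form a basis of $\calD_{M,d}$. Up to nonzero constants, they are the coefficients of the monomials $\prod_i\kappa_{\mu_i}$ in the formula for $\Omega^d_{g,n}$. This proves the first two assertions and (1). For (2), note that the coefficient of $\kappa_d$ in $\phi$ is $-\ell_\phi(f^NL_d)$.
\end{proof}

\begin{lemma}\label{lem:push}
We have $gl_\Gamma^*\Omega_{g,n}=\prod_v\Omega_{g_v,n_v}$ and $\pi_*\Omega_{g,n+1}=\partial\,\Omega_{g,n}$. In particular,
\[
\int_{\Mb_{0,l+3}}\Omega_{0,l+3}=f_l\quad(l\geq0),\qquad\qquad \int_{\Mb_{1,k}}\Omega_{1,k}=\frac1{24}\,\partial^k\log f\quad(k\geq1).
\]
\end{lemma}

\begin{proof}
The first formula follows from \eqref{eq:kappa}, which also gives $\Omega_{g,n+1}=\pi^*\Omega_{g,n}\cdot T(\psi_{n+1})^{-1}$. By \eqref{eq:ode},
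\[
T(z)^{-1}=f+z\,\partial\log f-z\,\partial L(z).
\]
Therefore $\pi_*\Omega_{g,n+1}=\Omega_{g,n}\cdot\big(N\partial\log f-\sum_k\kappa_k\,\partial L_k\big)=\partial\,\Omega_{g,n}$. The integrals follow from the cases $\Mb_{0,3}$ and $\Mb_{1,1}$, which are read off from Example \ref{ex:low}.
\end{proof}

Next we compare $\Omega_{g,n}$ with descendants. Let $\mathsf R$ be the completion of $\Q[t_0,t_1,\dots]$ with respect to total degree, and put $t(z)=\sum_jt_jz^j$. The \textbf{descendant potential} is
\[
\calF_{g,n}=\sum_{k\geq0}\frac1{k!}\,\pi_*\big(t(\psi_{n+1})\cdots t(\psi_{n+k})\big)\ \in\ R^*(\Mb_{g,n})\otimes\mathsf R .
\]
For $(g,n)=(0,2)$ we omit $k=0$ and read $\pi_*$ as integration. The series $u=\calF_{0,2}$ satisfies the well-known equation $u=\sum_jt_ju^j/j!$, see \cite{DW,IZ}.

Let $\partial$ act on $\mathsf R$ as $\sum_jt_{j+1}\,\partial/\partial t_j$, and send $f$ to $1+\partial u$. Since $\partial^ju$ equals $t_j$ plus terms of higher degree, this embeds the differential ring $\calD[u]$, in which $\partial u=f-1$, into $\mathsf R$.

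\begin{lemma}\label{lem:descendant}
Under this embedding, $\calF_{g,n}=\Omega_{g,n}$ whenever $2g-2+n>0$.
\end{lemma}

\begin{proof}
Put $I_k=\sum_jt_{j+k}u^j/j!$. Differentiating $u=I_0$ gives $f=(1-I_1)^{-1}=\partial u/\partial t_0$, and we have $\partial I_k=fI_{k+1}$. Hence $T(z)=1-\sum_{k\geq0}I_{k+1}z^k$. At $t_0=0$ we have $u=0$, so $T(z)=1-\sum_kt_{k+1}z^k$. By \eqref{eq:faber} and the exponential formula,
\[
\calF_{g,n}|_{t_0=0}=\exp\Big(-\sum_{k\geq0}\kappa_k\,[z^k]\log T(z)\Big)\Big|_{t_0=0}=\Omega_{g,n}|_{t_0=0}.
\]
The derivation $\partial/\partial t_0-\partial$ kills $\calF_{g,n}$ by the string equation. It commutes with $\partial$ and sends $u$ to $1$, so it also kills $\calD$. A series killed by this derivation is determined by its restriction to $t_0=0$.
\end{proof}

\section{Pinwheel Relations and Universality}\label{sec:universal}

Let $a=(a_1,\dots,a_k)$ be formal variables. We write $|a|=\sum a_i$, and $a_P=(a_i)_{i\in P}$ for a subset $P\subseteq\{1,\dots,k\}$. Define
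\[
\Psi_{g,n,k}(a)=\prod_{i=1}^k\frac1{1-a_i\psi_{n+i}}\ \in\ R^*(\Mb_{g,n+k})[a],
\]
and, for $k\geq1$ and $(h,k)\neq(0,1)$,
\[
D_{h,k}(a)=-|a|\,\frac{\lambda_h\,\DR_h(-|a|,a_1,\dots,a_k)}{1+|a|\,\psi_1}\ \in\ R^*(\Mb_{h,1+k})[a].
\]
Here $\DR_h$ is the double ramification cycle. By Hain's formula \cite{GZ}, the class $\lambda_h\DR_h$ is a homogeneous polynomial of degree $2h$ in $a$.

\begin{definition}
For $n\geq2$ and $k\geq1$, the \textbf{pinwheel sum} is the class
\[
\Xi_{g,n,k}(a)=\sum gl_*\Big(\Psi_{g_0,n,r}\big(|a_{P_1}|,\dots,|a_{P_r}|\big)\otimes\bigotimes_{i=1}^rD_{h_i,\#P_i}(a_{P_i})\Big)
\]
in $R^*(\Mb_{g,n+k})[a]$. The sum runs over the set partitions $\{P_1,\dots,P_r\}$ of $\{1,\dots,k\}$ and the genera with $g_0+h_1+\dots+h_r=g$. The $i$-th tail carries the markings $n+j$ for $j\in P_i$, and its first point is glued to point $n+i$ of the central curve. If $(h_i,\#P_i)=(0,1)$, the tail and its factor are omitted, and the marking stays on the central curve.
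\end{definition}

In $\Xi_{g,n,k}$, the coefficient of a monomial of degree $j$ in $a$ has codimension $j$. The following theorem is the \textbf{master relation}. It is proved by virtual localization, and it is often stated as the absence of negative powers of the equivariant parameter.

\begin{theorem}[\cite{BLS,BSS}]\label{thm:master}
For $n\geq2$ and $k\geq1$, the polynomial $\Xi_{g,n,k}(a)$ has degree at most $2g-2+n$.
\end{theorem}

\begin{example}
On $\Mb_{0,4}$, the linear part of $\Xi_{0,2,2}$ is $a_1\psi_3+a_2\psi_4-(a_1+a_2)[\mathrm{pt}]=0$. On $\Mb_{1,3}$, the cubic part of $\Xi_{1,2,1}$ has two terms. The central curve alone contributes $a_1^3/24$, and the elliptic tail contributes $-a_1^3/24$.
\end{example}

We use the master relation to describe every coefficient space in terms of the one-pointed ones.

\begin{definition}\label{def:admissible}
A \textbf{factor of genus $0$} is an element $\partial^lf$ with $l\geq0$. For $h\geq1$, a \textbf{factor of genus $h$} is an element $\partial^lG$ with $l\geq0$ and $G\in W^w_{h,1}$ for some $w\leq3h-2$. These factors have order $l+1$ and $l+2h-1$ respectively. A \textbf{$(g,n)$-admissible product} is a product of factors whose genera add up to at most $g$ and whose orders add up to $N$.
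\end{definition}

\begin{theorem}\label{thm:structure}
For $n\geq1$, the space $W^d_{g,n}$ is contained in the span of the $(g,n)$-admissible products of weight $d$.
\end{theorem}

\begin{proof}
The tails of the pinwheel sum are absorbed into a change of variables in the descendant potential, which is then inverted by induction on the genus. The details are in Appendix \ref{app:structure}.
\end{proof}

To state this geometrically, put
\[
V_0=\Q,\qquad V_h=R^*(\Mb_{h,1})\quad(h\geq1).
\]
Let $\phi$ be a homogeneous $\kappa$ polynomial and $\Gamma$ a stable graph of type $(g,n)$. The substitution $\kappa_i\mapsto\sum_v\kappa_i^{(v)}$ turns $\phi$ into an element of $\bigotimes_vR^*(\Mb_{g_v,n_v})$. Map each factor to $V_{g_v}$, by forgetting all markings but one if $g_v>0$ and by integrating if $g_v=0$. We call the result $\phi_\Gamma\in\bigotimes_vV_{g_v}$ the \textbf{reduction} of $\phi$ along $\Gamma$.

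\begin{theorem}\label{thm:universal}
Let $n\geq1$. If $\phi_\Gamma=0$ for every stable graph $\Gamma$ of type $(g,n)$, then $\phi$ is a relation on $\Mb_{g,n}$.
\end{theorem}

\begin{proof}
Let $d=\deg\phi$. By Lemma \ref{lem:push}, the reduction $\phi_\Gamma$ is obtained by applying $\ell_\phi$ to the weight $d$ part of
\[
\prod_{g_v=0}\partial^{\,n_v-3}f\cdot\bigotimes_{g_v>0}\partial^{\,n_v-1}\Omega_{g_v,1}.
\]
So $\phi_\Gamma=0$ means that $\ell_\phi$ kills every weight $d$ product that has the factor $\partial^{n_v-3}f$ for each vertex of genus zero, and a factor $\partial^{n_v-1}G_v$ with $G_v\in W^{w_v}_{g_v,1}$ for each other vertex. The factor at $v$ has order $2g_v-2+n_v$. By Lemma \ref{lem:graphs}, every admissible product arises in this way from some $\Gamma$. Now apply Theorem \ref{thm:structure} and Lemma \ref{lem:dual}.
\end{proof}

\begin{remark}
The same proof works with cohomology in place of the Chow ring. In cohomology the converse holds as well, by the K\"unneth formula. Thus, for fixed $g$, the cohomological $\kappa$ relations for all $n\geq1$ are determined by those on the $g$ spaces $\Mb_{1,1},\dots,\Mb_{g,1}$.
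\end{remark}

\begin{corollary}\label{cor:numerical}
Let $g\leq6$ and $n\geq1$. A homogeneous $\kappa$ polynomial $\phi$ vanishes in the Chow ring of $\Mb_{g,n}$ if and only if $\int_{\Mb_{g,n}}\phi\cdot\beta=0$ for all $\beta\in R^*(\Mb_{g,n})$.
\end{corollary}

\begin{proof}
Suppose that the integrals vanish. For $\beta_v\in V_{g_v}$, the projection formula shows that the pairing of $\phi_\Gamma$ with $\bigotimes_v\beta_v$ equals $\int\phi\cdot gl_{\Gamma*}(\prod_v\pi^*\beta_v)=0$. By Theorem \ref{thm:CL} we get $\phi_\Gamma=0$, and Theorem \ref{thm:universal} applies. The other implication is clear.
\end{proof}

\section{Betti Numbers and the First Relation}\label{sec:betti}

We write partitions as $\mu_1\geq\mu_2\geq\cdots$, padded with zeros, so that
\[
p_g(d,M)=\#\{\mu\vdash d:\ \mu_{g+1}\leq M\}.
\]
Put $q=g+1$ and take variables $x_1,\dots,x_{d+q}$. Substitute
\begin{equation}\label{eq:subs}
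f=f(y)=\prod_b(1-x_by),\qquad \partial=\frac{d}{dy},
\end{equation}
and then set $y=0$. This sends $f_l$ to $(-1)^ll!\,e_l$ and $\partial^k\log f$ to $-(k-1)!\,\mathsf p_k$, where $e_l$ and $\mathsf p_k$ are the elementary symmetric polynomials and the power sums. It therefore identifies $\calD_{M,d}$ with the space of symmetric polynomials of degree $d$, and from now on we regard $W^d_{g,n}$ as a subspace of the latter. We write $m_\mu$ for the monomial symmetric polynomials, and
\[
\Delta=\prod_{1\leq b<c\leq q}(x_b-x_c)
\]
for the Vandermonde determinant in the first $q$ variables only.

\begin{lemma}\label{lem:hole}
Let $n\geq1$ and $F\in W^d_{g,n}$. In every monomial of $\Delta^3F$, at least one of the variables $x_1,\dots,x_q$ has exponent at most $M+3g$.
\end{lemma}

\begin{proof}
This is the count of poles described in the Introduction. It is carried out in Appendix \ref{app:hole}.
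\end{proof}

\begin{theorem}\label{thm:betti}
For all $g,n$ with $N>0$ and all $d\geq0$,
\[
p_g(d,\,N-d)\ \leq\ \dim\kappa^d(\Mb_{g,n})\ \leq\ p_g(d,\,N-d+2g).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dual}, it suffices to bound $\dim W^d_{g,n}$.

\emph{Lower bound.} We may assume $M\geq0$. Take $j\leq g$, and integers $k_1,\dots,k_j\geq1$ and $l_1,\dots,l_M\geq0$ with total sum $d$. By Lemma \ref{lem:graphs}, there is a stable graph of type $(g,n)$ with vertices of types $(1,k_i)$ and $(0,l_i+3)$. Integrating $\Omega_{g,n}$ over its stratum and using Lemma \ref{lem:push}, we find
\[
\mathsf p_{k_1}\cdots\mathsf p_{k_j}\,e_{l_1}\cdots e_{l_M}\in W^d_{g,n}.
\]
If a partition $\alpha$ has at most $g$ parts, then $m_\alpha$ is a linear combination of products of at most $g$ power sums. Given $\mu\vdash d$ with $\mu_{g+1}\leq M$, let $\alpha_i=\max(\mu_i-M,0)$, and let $l_1,\dots,l_M$ be the lengths of the first $M$ columns of $\mu$. Then $m_\alpha e_{l_1}\cdots e_{l_M}$ lies in $W^d_{g,n}$, and its lexicographically leading monomial is $x^\mu$. This gives $p_g(d,M)$ independent elements.

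\emph{Upper bound.} We may assume $d\leq3g-3+n$. If $n=0$, then $M+2g\geq g+1$. Since $d<(g+1)(g+2)$, the claimed bound equals $p(d)$ and there is nothing to prove.

Let $n\geq1$, and let $U$ be the span of the $m_\mu$ with $\mu\vdash d$ and $\mu_q>M+2g$. It is enough to show that $U\cap W^d_{g,n}=0$. Suppose that $F$ is a nonzero element of this intersection. View $F$ as a polynomial in $x_{q+1},x_{q+2},\dots$, choose a monomial of smallest degree that occurs in it, and let $H(x_1,\dots,x_q)\neq0$ be its coefficient. In each corresponding monomial of $F$, the variables $x_1,\dots,x_q$ carry the $q$ largest exponents; otherwise the symmetry of $F$ would contradict minimality. Hence $H$ is divisible by $X^{M+2g+1}$, where $X=x_1\cdots x_q$.

It follows that $X^g\Delta H$ is divisible by $X^{M+3g+1}$. By Lemma \ref{lem:hole}, no monomial of $\Delta^3H$ is divisible by $X^{M+3g+1}$. The two polynomials are therefore orthogonal on the torus $|x_1|=\dots=|x_q|=1$. On this torus $\overline\Delta=\pm X^{-g}\Delta$, so
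\[
0=\int\Delta^3H\cdot\overline{X^g\Delta H}=\pm\int|\Delta|^4\,|H|^2 .
\]
This contradicts $H\neq0$.
\end{proof}

\begin{remark}
The last integral is the scalar product for which the Jack polynomials of parameter $1/2$ are orthogonal \cite[VI.10]{Mac}. Since the lower bound uses only intersection numbers, Theorem \ref{thm:betti} also holds in cohomology and modulo numerical equivalence.
\end{remark}

\begin{remark}
For $g=0$ the two bounds coincide and give the Betti numbers of \cite{Pan}. For $g=1$ the lower bound is the exact value found in \cite{ES2}. For $g\geq2$ neither bound is exact in general, as the computation of \cite{ES1} in codimension one shows. In fixed codimension, the asymptotics of \cite{ES1,ES2} are more precise than ours.
\end{remark}

Let $\rho(g,n)$ be the lowest degree of a nonzero relation on $\Mb_{g,n}$.

\begin{corollary}\label{cor:first}
We have
\[
\frac{g+1}{g+2}\,(N+1)\ \leq\ \rho(g,n)\ \leq\ \Big\lceil\frac{g+1}{g+2}\,(N+2g+1)\Big\rceil .
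\]
If $n\geq1$, then
\[
0\ <\ \rho(g,n)-\frac{g+1}{g+2}\,N\ \leq\ \min\big\{2g+2,\ \sqrt{2N}+1\big\}.
\]
\end{corollary}

\begin{proof}
The equality $p_g(d,M)=p(d)$ holds exactly when $d<(g+1)(M+1)$, so the first statement follows from Theorem \ref{thm:betti}. It shows that the difference in the second statement is positive and at most $2g+2$. By Theorem \ref{thm:K} we have $\rho(g,n)\leq N+1$, so the difference is also at most $N/(g+2)+1$. The product of $2g+2$ and $N/(g+2)$ is at most $2N$, so one of them is at most $\sqrt{2N}$.
\end{proof}

\begin{example}
On $\Mb_{2,1000}$, the first relation has degree between $753$ and $756$. The results recalled in the Introduction place it between $503$ and about $1002$.
\end{example}

\section{Generators}\label{sec:generators}

By Lemma \ref{lem:dual}, in order to eliminate $\kappa_d$ it is enough to show that $L_d$ violates the conclusion of Lemma \ref{lem:hole}. In this section we set $x_b=0$ for $b>q$, so that $T_d$ and $L_d$ become polynomials of degree $d$ in $x_1,\dots,x_q$. We write $\mathbf 1=(1,\dots,1)$. The next lemma says that the coefficients of $L_d$ concentrate on monomials with nearly equal exponents.

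\begin{lemma}\label{lem:urn}
Let $q\geq2$ and $d\geq1$.
\begin{enumerate}
\item The polynomials $L_d$ and $T_d-L_d$ have nonnegative coefficients, and $L_d(\mathbf 1)\geq T_d(\mathbf 1)/d>0$.
\item For $\theta>0$, the coefficients of the monomials of $T_d$ in which some exponent is at most $d/q-\theta$ add up to at most $q\,e^{-\theta^2/6d}\,T_d(\mathbf 1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{app:urn}.
\end{proof}

Let $\gamma(g,n)$ be the smallest integer $\gamma\geq0$ such that $\kappa_1,\dots,\kappa_\gamma$ generate $\kappa^*(\Mb_{g,n})$.

\begin{theorem}\label{thm:generators}
For $n\geq1$ we have $\rho(g,n)-1\leq\gamma(g,n)\leq N$, and
\begin{equation}\label{eq:gamma}
\gamma(g,n)\leq\frac{g+1}{g+2}\,N+3g+3(g+1)\sqrt{N\log\big(4(g+1)N\big)} .
\end{equation}
As $N\to\infty$, both $\gamma(g,n)$ and the minimal number of generators of $\kappa^*(\Mb_{g,n})$ equal $\frac{g+1}{g+2}N+O(N^{3/4}\sqrt{\log N})$, uniformly in $g$.
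\end{theorem}

\begin{proof}
There are no relations below degree $\rho(g,n)$, so at least $\rho(g,n)-1$ generators are needed.

The series $A=\sum_k(2k+1)!!\,z^k$ satisfies $A=1+3zA+2z^2A'$. Hence $B=\log A$ satisfies $B=-\log(1-3z-2z^2B')$, and all its coefficients in positive degree are positive. So the numbers $\sigma_k$ of Theorem \ref{thm:K} are nonzero, which gives $\gamma(g,n)\leq N$.

For $g=0$, inequality \eqref{eq:gamma} follows from the bound $\gamma(0,n)\leq N/2$ of \cite{Pan}. Let $g\geq1$, and let $d\leq N$ be such that $\kappa_d$ is not a polynomial in lower $\kappa$ classes. Put
\[
\theta=\frac dq-(M+3g)=\frac{g+2}{g+1}\,d-N-3g,\qquad\qquad C=\deg\Delta^3=3\binom q2 .
\]
It suffices to show that $\theta\leq3q\sqrt{d\log(4qd)}$, and we may assume $\theta>0$.

Write $L_d=L'+L''$, where $L'$ consists of the monomials in which some exponent is at most $M+3g$. By Lemmas \ref{lem:dual} and \ref{lem:hole}, every monomial of $\Delta^3L_d$ has such an exponent, whereas no monomial of $\Delta^3L''$ does. So $\Delta^3L_d$ is obtained from $\Delta^3L'$ by deleting some monomials. By Lemma \ref{lem:urn}, the absolute values of the coefficients of $\Delta^3L_d$ add up to at most
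\[
2^CL'(\mathbf 1)\leq2^Cq\,e^{-\theta^2/6d}\,T_d(\mathbf 1).
\]
Now evaluate at the point $x_b=1-b/(2qd)$. Every monomial takes a value at most $1$ there, and every monomial of degree $d$ takes a value at least $1/2$. Moreover $|\Delta^3|\geq(2qd)^{-C}$. Therefore
\[
(2qd)^{-C}\,\frac{T_d(\mathbf 1)}{2d}\ \leq\ |\Delta^3L_d|\ \leq\ 2^Cq\,e^{-\theta^2/6d}\,T_d(\mathbf 1).
\]
This gives $e^{\theta^2/6d}\leq(4qd)^{C+1}$. Since $C+1\leq\frac32q^2$, we obtain $\theta^2\leq9q^2d\log(4qd)$, as required.

For the last statement, the lower bound comes from Corollary \ref{cor:first}. For the upper bound, use \eqref{eq:gamma} when $g\leq N^{1/4}$ and the inequality $\gamma(g,n)\leq N$ otherwise.
\end{proof}

\appendix
\section{Proofs of the technical statements}

\subsection{Theorem \ref{thm:structure}}\label{app:structure}

For $n=1$ the statement holds by Definition \ref{def:admissible}, so let $n\geq2$.

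\smallskip\noindent\emph{Step 1: potentials with tails.}
Let $m\geq1$, let $\alpha\in R^*(\Mb_{g_0,m+k})$, and let $v_i\in V_{h_i}$ for $1\leq i\leq k$. Define
\[
\alpha(v_1,\dots,v_k)\in R^*(\Mb_{g_0+\sum h_i,\,m})
\]
as follows. If $h_i>0$, glue the tail $v_i$ to the marking $m+i$. If $h_i=0$, multiply by the number $v_i$ and forget the marking $m+i$. When the total genus is zero and $m\leq2$, the push-forward means integration. For $m=1$ the result thus lies in $V_{g_0+\sum h_i}$.

Suppose that $\beta\in R^*(\Mb_{h,1+l})$ is glued by its first point to the last point of $\alpha$. Then
\begin{equation}\label{eq:assoc}
\big(gl_*(\alpha\otimes\beta)\big)(v_1,\dots,v_{k-1},w_1,\dots,w_l)=\alpha\big(v_1,\dots,v_{k-1},\beta(w_1,\dots,w_l)\big).
\end{equation}
Indeed, if the branch formed by $\beta$ and the $w_i$ has positive genus, it stays stable when markings on it are forgotten, so gluing and forgetting commute. If it has genus zero, then all its markings are forgotten. It is contracted and contributes $\int\beta$, and its point of attachment is forgotten too.

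Let $\mathfrak m_s\subset\mathsf R$ consist of the series with no terms of degree less than $s$. An \textbf{input} is a sequence $\bv=(\bv_0,\bv_1,\dots)$ of elements of $\prod_{h\geq0}V_h\otimes\mathfrak m_1$. We write $\bv_j^{(h)}$ for the component of genus $h$. Let $\alpha=(\alpha_{g_0,k})$ be a family of classes $\alpha_{g_0,k}\in R^*(\Mb_{g_0,m+k})[a_1,\dots,a_k]$, each invariant under simultaneous permutations of the variables and of the last $k$ markings. Put
\begin{equation}\label{eq:bracket}
\alpha[\bv]=\sum_{g_0,k}\frac1{k!}\sum_{j_1,\dots,j_k}\big([a_1^{j_1}\cdots a_k^{j_k}]\,\alpha_{g_0,k}\big)(\bv_{j_1},\dots,\bv_{j_k}).
\end{equation}
The sum is finite in each total genus and each degree in $t$.

We apply this to the families $\Psi_n=(\Psi_{g_0,n,k})$ and $\Xi_n=(\Xi_{g_0,n,k})$, with $m=n$, and to $D=(D_{h,k})$, with $m=1$. For $k=0$ we set $\Psi_{g_0,n,0}=\Xi_{g_0,n,0}=1$, omitting the case $(g_0,n)=(0,2)$. For the input $\mathbf t=(t_0,t_1,\dots)$, which is concentrated in genus zero, we have $\Psi_n[\mathbf t]=\sum_g\calF_{g,n}$.

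\smallskip\noindent\emph{Step 2: the change of variables.}
Define a transformation of inputs by
\[
\sfD(\bv)_j=\bv_j+\big(|a|^jD\big)[\bv].
\]
In the pinwheel sum, a factor $\psi^j$ on the central curve at a part $P$ is multiplied by $|a_P|^j$. By \eqref{eq:assoc} and the exponential formula for set partitions,
\[
\Xi_n[\bv]=\Psi_n[\sfD(\bv)].
\]
The summand $\bv_j$ of $\sfD(\bv)_j$ accounts for the parts without a tail.

Filter the inputs by placing $V_h\otimes\mathfrak m_s$ in level $h+s$. This filtration is complete. Every term of $\sfD-\mathrm{id}$ has $h\geq1$ or $k\geq2$. So if two inputs agree modulo level $r$, their images under $\sfD-\mathrm{id}$ agree modulo level $r+1$. Hence there is a unique input $\bu$ with $\sfD(\bu)=\mathbf t$. It does not depend on $n$, and
\begin{equation}\label{eq:change}
\sum_g\calF_{g,n}=\Xi_n[\bu].
\end{equation}

We claim that
\begin{equation}\label{eq:shift}
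\bu_j=\partial^j\bu_0 .
\end{equation}
Let $\sfD'$ be the linearization of $\sfD$ at $\bu$. It is injective, because $\sfD'-\mathrm{id}$ raises the level. Applying $\partial$ to $\sfD(\bu)=\mathbf t$ gives $\sfD'(\partial\bu)_j=t_{j+1}$. Now let $\bu^+$ be the input with $\bu^+_j=\bu_{j+1}$. Replacing one argument $\bu_{j_i}$ in \eqref{eq:bracket} by $\bu_{j_i+1}$, and summing over $i$, has the same effect as multiplying $\alpha$ by $|a|$. So $\sfD'(\bu^+)_j=\sfD(\bu)_{j+1}=t_{j+1}$. Hence $\partial\bu=\bu^+$, which proves \eqref{eq:shift}.

\smallskip\noindent\emph{Step 3: induction on the genus.}
Let $\calE_{g,r}\subset\calD[u]$ be the $\Q[u]$-span of the products of factors with total genus at most $g$ and total order at most $r$, including the empty product. Since $\partial u=f-1$,
\[
\partial\,\calE_{g,r}\subseteq\calE_{g,r+1},\qquad\qquad\calE_{g,r}\cdot\calE_{g',r'}\subseteq\calE_{g+g',r+r'}.
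\]
We show by induction on $h$ that
\begin{equation}\label{eq:induction}
\bu_j^{(h)}\in V_h\otimes\calE_{h,2h+j}\qquad\text{for all }j\geq0 .
\end{equation}
By \eqref{eq:shift}, it suffices to treat $j=0$.

First consider, for any $n\geq2$, a term of $\Xi_n[\bu]$ of total genus $g$. It comes from some $\Xi_{g_0,n,k}$ and has arguments $\bu_{j_i}^{(h_i)}$ with $g_0+\sum h_i=g$. By Theorem \ref{thm:master}, it vanishes unless $\sum j_i\leq2g_0-2+n$, that is, unless
\[
\sum_i(2h_i+j_i)\leq2g-2+n .
\]
At most $g$ arguments have positive genus, and each of the others lowers the codimension by one. So only finitely many terms of total genus $g$ are nonzero. Moreover:
\begin{itemize}
\item[$(*)$] if \eqref{eq:induction} holds for all the arguments of such a term, then the term has coefficients in $\calE_{g,2g-2+n}$.
\end{itemize}

Now take $n=2$ in \eqref{eq:change}. By Theorem \ref{thm:master}, the polynomial $\Xi_{0,2,k}$ is constant, and setting $a=0$ shows that it equals $1$. For $k\geq2$, the fundamental class of $\Mb_{0,2+k}$ pushes forward to zero on $\Mb_{0,3}$. So the genus zero part of \eqref{eq:change} reads $u=\bu_0^{(0)}$, which is \eqref{eq:induction} for $h=0$.

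Let $h\geq1$, and consider the genus $h$ part of \eqref{eq:change} for $n=2$. A term with an argument of genus $h$ has $g_0=0$, and all its other arguments have genus zero. By the previous paragraph, the only such term that survives has $k=1$. It is the class $\bu_0^{(h)}$ glued to $\Mb_{0,3}$, and its push-forward under $\pi:\Mb_{h,2}\to\Mb_{h,1}$ is $\bu_0^{(h)}$. All the other terms have coefficients in $\calE_{h,2h}$, by $(*)$ and the induction hypothesis. By Lemmas \ref{lem:descendant} and \ref{lem:push},
\[
\bu_0^{(h)}\equiv\pi_*\Omega_{h,2}=\partial\,\Omega_{h,1}\pmod{V_h\otimes\calE_{h,2h}}.
\]
The coefficients of $\partial\,\Omega_{h,1}$ are sums of factors of genus $h$ and order $2h$. This proves \eqref{eq:induction}.

Finally, \eqref{eq:change}, $(*)$ and Lemma \ref{lem:descendant} give $W^d_{g,n}\subseteq\calE_{g,N}\cap\calD_{M,d}$. The space $\calE_{g,N}$ is spanned by powers of $u$ times products of factors, and each such product is homogeneous for both degree and weight. So the intersection is spanned by the products of weight $d$ and order exactly $N$. These are the admissible products. \qed

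\subsection{Lemma \ref{lem:hole}}\label{app:hole}

By Theorem \ref{thm:structure}, we may assume that $F=\prod_{i=1}^r\partial^{l_i}G_i$ is an admissible product of weight $d$. Here $G_i=f$ if $h_i=0$, and $G_i\in W^{w_i}_{h_i,1}$ if $h_i>0$. The degrees of the $G_i$ add up to $M$. Let $G_i(y)$ be the result of the substitution \eqref{eq:subs}, and put
\[
\Phi=\Delta^3\prod_{i=1}^rG_i(y_i),
\]
where $y_1,\dots,y_r$ are independent variables. Then $\Delta^3F$ is the value of $\prod_i(\partial/\partial y_i)^{l_i}\Phi$ at $y_1=\dots=y_r=0$. So it suffices to prove the assertion for the expansion of $\Phi$ as a power series in $x_1,\dots,x_q$. We work over the field $\mathbb K$ generated by the $y_i$ and by the $x_b$ with $b>q$.

Each $f_l/f$ is a polynomial of weight $l$ in the elements $\partial^k\log f$, $k\geq1$. Hence, for $h_i>0$,
\begin{equation}\label{eq:shape}
G_i=f^{\,2h_i-1-w_i}\,Q_i(\partial\log f,\partial^2\log f,\dots),
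\end{equation}
where $Q_i$ is a polynomial of weight $w_i\leq3h_i-2$. We also have
\begin{equation}\label{eq:logder}
\partial^k\log f(y)=-(k-1)!\sum_b\frac{x_b^k}{(1-x_by)^k},
\end{equation}
which is bounded as any one $x_b$ tends to infinity. It follows that the denominator of $\Phi$ is a product of factors $1-x_by_i$ with $h_i>0$, and that $\Phi$ grows at most like $x_b^{M+3g}$ as $x_b\to\infty$, for each $b\leq q$.

Decompose $\Phi$ into partial fractions in each of $x_1,\dots,x_q$. This writes $\Phi$ as a $\mathbb K$-linear combination of products $\prod_{b=1}^q\varphi_b(x_b)$. Each $\varphi_b$ is either a power $x_b^s$ with $0\leq s\leq M+3g$, or a power $(1-x_by_i)^{-s}$ with $s\geq1$ and $h_i>0$. It remains to show that no product of the form
\begin{equation}\label{eq:polar}
\prod_{b=1}^q\epsilon_b^{-s_b},\qquad\epsilon_b=1-x_by_{i(b)},\qquad s_b\geq1,
\end{equation}
occurs. The coefficient of \eqref{eq:polar} is the coefficient of the same monomial in the Laurent expansion of $\Phi$ in $\epsilon_1,\dots,\epsilon_q$.

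Since $\sum h_i\leq g<q$, there is an index $i$ with $h=h_i\geq1$ such that the set $S=\{b:i(b)=i\}$ has $j\geq h+1$ elements. We bound from below the total degree of the Laurent expansion in the variables $\epsilon_b$, $b\in S$.
\begin{itemize}
\item For $b,c\in S$ we have $x_b-x_c=(\epsilon_c-\epsilon_b)/y_i$. So $\Delta^3$ contributes at least $3\binom j2$.
\item The power of $f(y_i)$ in \eqref{eq:shape} contributes at least $j(2h-1-w_i)\geq-j(h-1)$.
\item By \eqref{eq:logder}, the polynomial $Q_i$ contributes at least $-w_i\geq-(3h-2)$.
\item The factors $G_{i'}(y_{i'})$ with $i'\neq i$ have no poles in these variables.
\end{itemize}
The monomial \eqref{eq:polar} has degree at most $-j$ in these variables. However, since $j\geq h+1$,
\begin{align*}
3\binom j2-j(h-1)-(3h-2)+j&=\frac j2\,(3j-2h+1)-3h+2\\
&\geq\frac{(h+1)(h+4)}2-3h+2=\frac{h^2-h+8}2>0 .
\end{align*}
So every monomial of the Laurent expansion has degree greater than $-j$ in these variables, and \eqref{eq:polar} does not occur. \qed

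\subsection{Lemma \ref{lem:urn}}\label{app:urn}

We keep the variable $y$ until the end, so that $f=\prod_{b\leq q}(1-x_by)$. We write $\preceq$ for coefficientwise inequality of power series.

(1) Dividing \eqref{eq:ode} by $fT=e^L$ gives
\[
L=-\log\big(1-z\,f^{-1}\partial(L-\log f)\big).
\]
The series $f^{-1}$ and $-\log f$ have nonnegative coefficients. By induction on $d$,
\[
0\preceq(f^{-1}\partial)^d(-\log f)\preceq L_d .
\]
Since $fT=e^L$, we also get $L_d\preceq fT_d$. Setting $y=0$ proves the first assertion. At $x=\mathbf 1$ we have $f=(1-y)^q$, and at $y=0$ this gives
\[
L_d(\mathbf 1)\geq q\prod_{j=1}^{d-1}(q+1)j,\qquad\qquad T_d(\mathbf 1)=q\prod_{j=1}^{d-1}\big((q+1)j+q\big).
\]
Since $(q+1)j+q\leq(q+1)(j+1)$, we obtain $T_d(\mathbf 1)\leq d\,L_d(\mathbf 1)$.

(2) For a vector $k\in\mathbb Z_{\geq0}^q$ with $\sum_bk_b=j$, put
\[
E_k=\prod_bx_b^{k_b}(1-x_by)^{-(k_b+j+1)}.
\]
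Then $E_0=f^{-1}$ and $f^{-1}\partial E_k=\sum_b(k_b+j+1)E_{k+\delta_b}$, where $\delta_b$ is the $b$-th unit vector. The coefficients on the right add up to $(q+1)j+q$. So $T_d(x)/T_d(\mathbf 1)$ is the probability generating function of the position at time $d$ of a Markov chain, which is a Friedman urn. The chain starts at $0$, and at time $j$ it increases $k_b$ by one with probability $(k_b+j+1)/((q+1)j+q)$.

Fix $b$, and let $Z_j$ be the value of $k_b-j/q$ at time $j$. The conditional expectation of $Z_{j+1}$, given the past, is $\big(1+\frac1{(q+1)j+q}\big)Z_j$. Put
\[
c_j=\prod_{i=j}^{d-1}\Big(1+\frac1{(q+1)i+q}\Big).
\]
Then $c_jZ_j$, for $0\leq j\leq d$, is a martingale that starts at $0$ and ends at $Z_d$. Its $j$-th increment has absolute value at most $c_j$. Since $q\geq2$, for $i\geq1$ we have
\[
3\log\Big(1+\frac1{(q+1)i+q}\Big)\leq\frac3{3i+2}\leq\frac2{2i+1}\leq\log\frac{i+1}i .
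\]
Hence $c_j\leq(d/j)^{1/3}$ for $j\geq1$, and $\sum_{j=1}^dc_j^2\leq3d$. By the Azuma--Hoeffding inequality, the probability that $Z_d\leq-\theta$ is at most $e^{-\theta^2/6d}$. Summing over $b$ completes the proof. \qed

\begin{thebibliography}{ABDKS}

\bibitem[ABDKS]{ABDKS}
A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin, \emph{A new spin on polynomial relations among kappa classes}, arXiv:2508.17865.

\bibitem[AC]{AC}
E.~Arbarello and M.~Cornalba, \emph{Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem[BC]{BC}
V.~Blankers and R.~Cavalieri, \emph{Wall-crossings for Hassett descendant potentials}, arXiv preprint (2019).

\bibitem[BLS]{BLS}
X.~Blot, D.~Lewa\'nski and S.~Shadrin, \emph{On the strong DR/DZ equivalence conjecture}, arXiv preprint (2024).

\bibitem[BSS]{BSS}
X.~Blot, A.~Sauvaget and S.~Shadrin, \emph{The master relation for polynomiality and equivalences of integrable systems}, Bull. Lond. Math. Soc. \textbf{57} (2025).

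\bibitem[Bol]{Bol}
S.~Boldsen, \emph{Improved homological stability for the mapping class group with integral or twisted coefficients}, Math. Z. \textbf{270} (2012).

\bibitem[BS]{BS}
A.~Buryak and S.~Shadrin, \emph{Tautological relations and integrable systems}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024).

\bibitem[CL]{CL}
S.~Canning and H.~Larson, \emph{On the Chow and cohomology rings of moduli spaces of stable curves}, arXiv:2208.02357.

\bibitem[CGG]{CGG}
N.~K. Chidambaram, E.~Garcia-Failde and A.~Giacchetto, \emph{Relations on $\overline{\mathcal M}_{g,n}$ and the negative $r$-spin Witten conjecture}, arXiv:2205.15621.

\bibitem[DW]{DW}
R.~Dijkgraaf and E.~Witten, \emph{Mean field theory, topological field theory, and multi-matrix models}, Nuclear Phys. B \textbf{342} (1990).

\bibitem[ES1]{ES1}
E.~Eftekhary and I.~Setayesh, \emph{On the structure of the kappa-ring}, arXiv:1207.2380.

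\bibitem[ES2]{ES2}
E.~Eftekhary and I.~Setayesh, \emph{On the kappa ring of $\overline{M}_{g,n}$}, arXiv:1307.2754.

\bibitem[Fab]{Fab}
C.~Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, arXiv:math/9711218.

\bibitem[GJ]{GJ}
D.~Genlik and F.~Janda, \emph{From $3$-spin to negative $r$-spin: limits of cohomological field theories and tautological relations}, arXiv:2609.36509.

\bibitem[GZ]{GZ}
S.~Grushevsky and D.~Zakharov, \emph{The double ramification cycle and the theta divisor}, Proc. Amer. Math. Soc. \textbf{142} (2014).

\bibitem[Ion]{Ion}
E.-N. Ionel, \emph{Relations in the tautological ring of $\mathcal M_g$}, Duke Math. J. \textbf{129} (2005).

\bibitem[IZ]{IZ}
C.~Itzykson and J.-B. Zuber, \emph{Combinatorics of the modular group II: the Kontsevich integrals}, Internat. J. Modern Phys. A \textbf{7} (1992).

\bibitem[KN]{KN}
M.~Kazarian and P.~Norbury, \emph{Polynomial relations among kappa classes on the moduli space of curves}, arXiv:2112.11672.

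\bibitem[Mac]{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[Mor]{Mor}
S.~Morita, \emph{Generators for the tautological algebra of the moduli space of curves}, Topology \textbf{42} (2003).

\bibitem[Pan]{Pan}
R.~Pandharipande, \emph{The $\kappa$ ring of the moduli of curves of compact type}, Acta Math. \textbf{208} (2012); arXiv:0906.2657 and arXiv:0906.2658.

\end{thebibliography}

\end{document}
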